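\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Nearly Diagonal Book Ramsey Numbers for All Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n$ is formed by $n$ triangles on one edge. It is conjectured that $R(B_{n-1},B_n)=4n-1$ for every $n$, but the known constructions reach only a set of $n$ of density zero. We prove that $4n-3\le R(B_{n-1},B_n)\le 4n-1$ for every sufficiently large $n$. The same graphs give $R(B_{n-2},B_n)=4n-3$ for every sufficiently large $n$, which answers a question of Dai and Lin apart from finitely many cases. They also show that, for large $n$, $R(K_{2,n},K_{2,n})$ is $4n-2$ or $4n-3$ according to whether or not a conference graph of order $4n-3$ exists. The proof constructs, in every large order divisible by four, a symmetric sign matrix whose rows are balanced and have pairwise nonpositive inner products.
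\end{abstract}

\section{Introduction}

A \emph{Ramsey $(G_1,G_2;N)$ graph} is a graph on $N$ vertices that has no copy of $G_1$ and whose complement has no copy of $G_2$. The \emph{Ramsey number} $R(G_1,G_2)$ is the least $N$ for which there is no such graph; see \cite{Survey} for the known values. We are concerned with the \emph{books} $B_n=K_2+\overline{K_n}$. A graph avoids $B_n$ exactly when the ends of each edge have fewer than $n$ common neighbors.

In 1978, Rousseau and Sheehan \cite{RS} proved that
\begin{equation}\label{EqUB}
R(B_{n-1},B_n)\le 4n-1 \qquad\text{and}\qquad R(B_n,B_n)\le 4n+2 .
\end{equation}
Computations by Lidick\'y, McKinley, Pfender, and Van Overberghe \cite{LMPV} and by Wesley \cite{Wesley} show that the first bound is attained for small $n$. Wesley also proved that it is attained when $2n-1$ is a prime power congruent to $1$ modulo $4$, and proposed the following.

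\begin{conjecture}\label{Conj}
For every positive integer $n$, $R(B_{n-1},B_n)=4n-1$.
\end{conjecture}

The closest work to ours is that of Chung and Wesley \cite{CW}. They prove Conjecture \ref{Conj} when $2n-1$ or $n-1$ is the order of a conference graph, when $2n-1>3$ is a prime power congruent to $3$ modulo $8$, and when $4n-2=r(r-1)$ for a prime power $r\ge7$ congruent to $3$ modulo $4$. They also record a further prime power family, due to Turturean and to Aybar, and a number of individual values. The order of a conference graph is a sum of two squares, so these results together cover a set of density zero.

For a general $n$, one can pass to the nearest smaller solved case, at a loss governed by gaps between primes. The symmetric Hadamard matrices recently constructed by Kolpakov (see \cite[Theorem 20]{DKKOS} and the discussion after it) can be used to make the loss much smaller, but not bounded. To our knowledge, even the estimate $R(B_{n-1},B_n)=4n+O(1)$ was open.

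In the neighboring case, Dai and Lin \cite{DL} proved that
\begin{equation}\label{EqDL}
R(B_{n-2},B_n)\le 4n-3\qquad (n\ge 3,\ n\ne 6).
\end{equation}
They obtained equality when there is a symmetric Hadamard matrix of order $2n-2$ with constant diagonal, which forces $2n-2$ to be a square. They asked whether equality holds throughout the range of \eqref{EqDL}.

\subsection{Main results}

Our theorems place no arithmetic condition on $n$.

\begin{theorem}\label{ThmMain}
For every sufficiently large $n$,
\[
4n-3\le R(B_{n-1},B_n)\le 4n-1\qquad\text{and}\qquad 4n-3\le R(B_n,B_n)\le 4n+2 .
\]
\end{theorem}

\begin{theorem}\label{ThmExact}
For every sufficiently large $n$, $R(B_{n-2},B_n)=4n-3$.
\end{theorem}

\begin{theorem}\label{ThmBip}
For every sufficiently large $n$,
\[
R(K_{2,n},K_{2,n})=\begin{cases}4n-2&\text{if there is a conference graph of order }4n-3,\\ 4n-3&\text{otherwise.}\end{cases}
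\]
In particular, the value is $4n-3$ for all large $n$ such that $4n-3$ is not a sum of two squares.
\end{theorem}

Theorem \ref{ThmMain} comes within two of Conjecture \ref{Conj} but does not settle it. On the families of \cite{CW}, the results of that paper remain sharper.

All three theorems follow from one existence statement. A \emph{sign matrix} or \emph{sign vector} is one whose entries are all $\pm1$.

\begin{definition}
A symmetric sign matrix $M$ is \emph{obtuse} if its diagonal entries are $-1$, its row sums are $0$, and $(M^2)_{ij}\le0$ whenever $i\ne j$.
\end{definition}

\begin{theorem}\label{ThmObtuse}
There is an obtuse matrix of order $N$ for every sufficiently large multiple $N$ of $4$.
\end{theorem}

The matrix is divided into cells of about $\sqrt N$ rows each. Rows from different cells are exactly orthogonal. Rows from the same cell have negative inner product, with a wide margin. This margin allows cells of several sizes to be mixed, and that is how we reach every $N$.

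Several ingredients come from design theory. Blocks of rank one made from the columns of a Hadamard matrix go back to Goethals and Seidel \cite{GS} and Kharaghani \cite{Kha}. The use of Golay pairs with anticommuting matrices descends from Craigen \cite{Craigen}. In Lemmas \ref{LemGolay} and \ref{LemBand} we adapt the form of this method used by Young \cite{Young}, who credits Mark and Kolpakov, to construct partial Hadamard matrices. We also take from \cite{Young} the idea of correcting a residue modulo a power of two with one Paley matrix.

Section \ref{SecPrelim} collects these tools, Section \ref{SecProofs} proves the theorems, and Section \ref{SecDisc} describes what remains open.

\section{Obtuse matrices and Golay pairs}\label{SecPrelim}

We write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones vector, and $[m]=\{1,\dots,m\}$. A \emph{Hadamard matrix} of order $m$ is a sign matrix $H$ with $HH^T=mI$. After negating some rows, we may assume that its first column is $\one$. Such matrices exist when $m$ is a power of two, and when $m=p+1$ for a prime $p\equiv3\pmod4$ \cite{Paley}.

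The link with Ramsey graphs is a variant of the Seidel matrix criterion in \cite{CW}.

\begin{lemma}\label{LemGraph}
If there is an obtuse matrix of order $4n-4$, then there is a graph which is both a Ramsey $(B_{n-2},B_n;4n-4)$ graph and a Ramsey $(K_{2,n},K_{2,n};4n-4)$ graph.
\end{lemma}

\begin{proof}
Let $M$ be the matrix, and join distinct $i,j$ when $M_{ij}=-1$. For $i\neq j$ and $\varepsilon=\pm1$, the number of indices $k$ with $M_{ik}=M_{jk}=\varepsilon$ is
\[
\frac14\sum_k(1+\varepsilon M_{ik})(1+\varepsilon M_{jk})=\frac14\bigl(4n-4+(M^2)_{ij}\bigr)\le n-1 .
\]
So any two vertices have at most $n-1$ common neighbors, both in the graph and in its complement. If $ij$ is an edge, then the count for $\varepsilon=-1$ includes $k=i$ and $k=j$. In that case there are at most $n-3$ common neighbors.
\end{proof}

A \emph{sign polynomial} of length $\ell$ is a polynomial $f(z)=\sum_{j=0}^{\ell-1}\varepsilon_jz^j$ with each $\varepsilon_j=\pm1$. A \emph{Golay pair} of length $\ell$ is a pair of such polynomials with $f(z)f(z^{-1})+g(z)g(z^{-1})=2\ell$. Golay pairs exist for all lengths $2^a10^b$ with $a,b\ge0$ \cite{Turyn}.

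\begin{lemma}\label{LemGolay}
As $X\to\infty$, uniformly for integers $0\le L\le X$, there is a list of $o(\log X)$ sign polynomials whose lengths add up to $L$ and which satisfy $\sum_f f(z)f(z^{-1})=L$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. Since $\log_2 10$ is irrational, there is an $x_0$ such that each interval $[(1-\eta)x,x]$ with $x\ge x_0$ contains a number $2^a10^b$. Start from $L/2$ and repeatedly subtract the largest such number that fits, adding a Golay pair of that length to the list each time. After at most $1+\log X/\log(1/\eta)$ steps the remainder is less than $x_0$. Complete the list with fewer than $2x_0$ copies of the polynomial $1$. The list has at most $2\log X/\log(1/\eta)+O_\eta(1)$ members, and $\eta$ was arbitrary.
\end{proof}

Anticommuting symmetric Hadamard matrices are obtained in \cite{Young} from three matrices of order $16$ due to Kolpakov. The following direct construction allows any pattern of signs.

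\begin{lemma}\label{LemClifford}
Let $r\ge1$, and let $\sigma_{jk}=\sigma_{kj}\in\F_2$ be given for distinct $j,k\in[r]$. There are symmetric Hadamard matrices $H_1,\dots,H_r$ of order $4^r$ with $H_jH_k=(-1)^{\sigma_{jk}}H_kH_j$ for $j\ne k$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_r$ be a basis of $V=\F_{2^r}$ over $\F_2$. Define a permutation $\phi_j$ of $V$ by
\[
\phi_j(0)=c_j^2,\qquad \phi_j(c_j)=0,\qquad \phi_j(x)=c_jx\quad\text{for all other }x.
\]
Fix $x\in V$. At most one of $\phi_1(x),\dots,\phi_r(x)$ is zero, and the others are linearly independent. For $x=0$ this holds because squaring is an automorphism.

Order $[r]$ so that the index with $\phi_j(x)=0$, if there is one, comes last. We can then choose linear maps $\beta_{j,x}:V\to\F_2$ such that $\beta_{j,x}(\phi_k(x))$ equals $\sigma_{jk}$ when $k$ precedes $j$, and equals $0$ otherwise. Define signed permutation matrices on the standard basis of $\R^V$ by
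\[
P_{j,x}\,e_a=(-1)^{\beta_{j,x}(a)}e_{a+\phi_j(x)} .
\]
Since $\beta_{j,x}(\phi_j(x))=0$, we have $P_{j,x}^2=I$, so $P_{j,x}$ is symmetric. For $j\neq k$ we have $\beta_{j,x}(\phi_k(x))+\beta_{k,x}(\phi_j(x))=\sigma_{jk}$, so $P_{j,x}P_{k,x}=(-1)^{\sigma_{jk}}P_{k,x}P_{j,x}$.

Let $w_x$, for $x\in V$, be the columns of a Hadamard matrix of order $2^r$, and put
\[
H_j=\sum_{x\in V}P_{j,x}\otimes w_xw_x^T .
\]
Because $\phi_j$ is a bijection, each position lies in the support of exactly one $P_{j,x}$. Hence $H_j$ is a symmetric sign matrix. Finally, $H_jH_k=2^r\sum_xP_{j,x}P_{k,x}\otimes w_xw_x^T$. This gives both $H_j^2=4^rI$ and the required relations.
\end{proof}

We next build orthogonal matrices supported on a cyclic band of any prescribed width.

\begin{lemma}\label{LemBand}
As $X\to\infty$, there is a power of two $D=X^{o(1)}$ with $D\ge4$ such that the following hold for every positive multiple $d\le X$ of $D$.
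\begin{enumerate}[(i)]
\item There is a Hadamard matrix of order $d$.
\item For all integers $1\le L\le X$ and $h>2L$, there is a symmetric matrix $T$ indexed by $\Z_h\times[2]\times[d]$ such that $T^2=4LdI$. An entry of $T$ is $\pm1$ if the first coordinates of its row and column differ by one of $\pm1,\dots,\pm L$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r=o(\log X)$ so that all the lists in Lemma \ref{LemGolay} have at most $(r-2)/2$ members, and set $D=2\cdot16^r$.

Let $0\le L\le X$ and $h>2L$. Multiply the polynomials in the list for $L$ by powers of $z$ so that their sets of exponents partition $[L]$. Substituting the cyclic shift of $\Z_h$ for $z$ gives circulant matrices $F$ with $\sum_FFF^T=LI$. Let $\mathcal U$ consist of the matrices
\[
(F+F^T)\otimes I_2\qquad\text{and}\qquad (F-F^T)\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
for all these $F$. They are symmetric, they commute, and their nonzero entries are $\pm1$. Their supports partition the positions whose first coordinates differ by one of $\pm1,\dots,\pm L$. Since $(F+F^T)^2-(F-F^T)^2=4FF^T$, we have $\sum_{U\in\mathcal U}U^2=4LI$.

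Lemma \ref{LemClifford} gives pairwise anticommuting symmetric Hadamard matrices $H_U$ of order $4^r$, one for each $U\in\mathcal U$. The summands of $T_0=\sum_UU\otimes H_U$ anticommute, so $T_0^2=4L\cdot4^rI$.

Now suppose that $h=2L+1$, and adjoin the two matrices $I_h\otimes I_2$ and $I_h\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to $\mathcal U$. The supports now partition all positions, the squares add up to $2hI$, and any two members commute or anticommute. By Lemma \ref{LemClifford} we can again choose the $H_U$ so that the matrices $U\otimes H_U$ anticommute in pairs. Their sum is a symmetric Hadamard matrix of order $2h\cdot4^r$. Taking Kronecker products with $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, we obtain a symmetric Hadamard matrix of every order at most $X$ that is divisible by $2\cdot4^r$. This proves (i).

For (ii), take $T=T_0\otimes H$, where $H$ is a symmetric Hadamard matrix of order $d/4^r$.
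\end{proof}

The next lemma controls the error caused by cells of unequal size.

\begin{lemma}\label{LemRandom}
Let $v_1,\dots,v_m$ be sign vectors of length $t$. Let $w_1,\dots,w_m$ be real numbers with mean $w$, all lying in an interval of length $\Delta$. For some permutation $\pi$ of $[m]$, every entry of $\sum_l(w_{\pi(l)}-w)v_lv_l^T$ has absolute value at most $2\Delta\sqrt{m\log(2t^2)}$.
\end{lemma}

\begin{proof}
We may assume $\Delta>0$. Choose $\pi$ uniformly at random. Since $\sum_l(w_l-w)=0$, the $(x,y)$ entry equals $2Y$, where $Y$ is the sum of $w_{\pi(l)}-w$ over those $l$ with $v_l(x)=v_l(y)$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} gives $\Pr(|Y|>\lambda)\le2\exp(-2\lambda^2/(m\Delta^2))$. Take $\lambda=\Delta\sqrt{m\log(2t^2)}$ and sum over the $t^2$ entries. The total probability of failure is less than $1$.
\end{proof}

Lastly, we need primes in progressions whose modulus is a power of two. Such moduli have no exceptional zero. The statement below is a weak special case of \cite[Corollary 3.1]{TZ}; see also its use in \cite[Section 2]{Young}.

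\begin{lemma}\label{LemPrime}
Let $x$ be sufficiently large, let $q\le x^{1/4}$ be a power of two, and let $a$ be odd. Then there is a prime $p\equiv a\pmod q$ in $[x,1.01x]$.
\end{lemma}

\section{Proofs of Main Results}\label{SecProofs}

\subsection{Theorem \ref{ThmObtuse}}

Let $N$ be a large multiple of $4$, and let $D=N^{o(1)}$ be given by Lemma \ref{LemBand} with $X=N$. We choose the parameters, define the matrix, and then compute its square.

\medskip\noindent\textbf{Step 1: Parameters.}
By Lemma \ref{LemPrime}, there is a prime $p\equiv N-1\pmod{16D}$ with $\frac43\sqrt N\le p\le1.01\cdot\frac43\sqrt N$. Put
\[
s=p+1,\qquad u=\frac{s-2}{2},\qquad m=\lceil u/4\rceil .
\]
Then $p\equiv3\pmod4$, so $s$ is the order of a Hadamard matrix and $u$ is odd. Use division with remainder to write
\[
\frac{N-s}{16D}-5m=uy+4j+k,\qquad 0\le4j+k<u,\quad 0\le k\le3,
\]
with integers $y,j,k$. Define
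\begin{align*}
u_1&=u-u_2-u_3,& u_2&=m+k,& u_3&=m+j,\\
d_1&=Dy,& d_2&=D(y+1),& d_3&=D(y+4),
\end{align*}
and $t_i=8d_i$. Then $\sum_iu_id_i=D(uy+u_2+4u_3)=(N-s)/16$. Therefore
\begin{equation}\label{EqOrder}
N=s+\sum_{i=1}^3 2u_it_i,\qquad u_1+u_2+u_3=u,\qquad u_i\ge\frac u4-5 .
\end{equation}
Since $d_i=(N-s)/(16u)+O(D)$, we have $u/d_i=4s^2/N+o(1)$. Thus for large $N$,
\begin{equation}\label{EqRatio}
7.1\,d_i\le u\le7.3\,d_i\qquad\text{and}\qquad t_i<s<1.85\,t_i .
\end{equation}
In particular, $s$ and the $t_i$ all have order of magnitude $\sqrt N$. Finally, put
\[
a_i=\frac{d_i}{2}-2,\qquad c_i=u-1-a_i-6d_i .
\]
Both numbers are even, because $4\mid d_i$ and $u$ is odd. By \eqref{EqOrder} and \eqref{EqRatio},
\begin{equation}\label{EqC}
0.6\,d_i\le c_i\le0.8\,d_i+1\qquad\text{and}\qquad a_i+c_i<0.18\,u<u_i .
\end{equation}

\medskip\noindent\textbf{Step 2: Cells.}
Divide the $N$ indices into one \emph{special cell} $Z$ of size $s$ and $2u$ \emph{ordinary cells}. The ordinary cells are grouped into $u$ \emph{pairs}, and the pairs into three \emph{classes}. Class $i$ consists of $u_i$ pairs, labeled by $\Z_{u_i}$, and each of its cells has size $t_i$. This is possible by \eqref{EqOrder}.

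Two distinct pairs of class $i$ are \emph{near} if their cyclic distance is at most $c_i/2$. They are \emph{intermediate} if this distance is greater than $c_i/2$ and at most $(c_i+a_i)/2$. Any other two distinct pairs, including any two from different classes, are \emph{far}. By \eqref{EqC}, a pair of class $i$ is near to $c_i$ pairs, intermediate to $a_i$ pairs, and far from $6d_i$ pairs.

Two cells, possibly equal, are \emph{linked} if one of them is $Z$, if they belong to the same pair, or if they belong to intermediate pairs. So $Z$ is linked to $2u+1=s-1$ cells, and an ordinary cell of class $i$ is linked to $1+2+2a_i=d_i-1$ cells.

We now give each cell an orthogonal basis of sign vectors. For $Z$, use the columns of a Hadamard matrix of order $s$ whose first column is $\one$. Label the other $s-1$ columns as $v_{Z,B}$, where $B$ runs over all cells.

Identify an ordinary cell $A$ of class $i$ with $[8]\times[d_i]$. Let $f_0=\one,f_1,\dots,f_7$ and $g_1=\one,g_2,\dots,g_{d_i}$ be the columns of Hadamard matrices of orders $8$ and $d_i$. The basis $\{f_j\otimes g_l\}$ is used as follows.
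\begin{itemize}
\item The vector $f_0\otimes g_1=\one$ is not used.
\item The $d_i-1$ vectors $f_0\otimes g_l$ with $l\ge2$ are labeled $v_{A,B}$, where $B$ runs over the cells linked to $A$.
\item The $6d_i$ vectors $f_j\otimes g_l$ with $j\ge2$ are labeled $v_{A,\mathcal B}$, where $\mathcal B$ runs over the pairs far from the pair containing $A$.
\item The subspace $f_1\otimes\R^{d_i}$ is reserved for near pairs.
\end{itemize}
For now the labelings are arbitrary bijections. We choose them in Step 5.

\medskip\noindent\textbf{Step 3: The matrix.}
Let $M=M_1+M_2+M_3$, where the three summands have the following blocks and are zero elsewhere.
\begin{enumerate}[(1)]
\item If $A$ and $B$ are linked cells, then $(M_1)_{AB}=-v_{A,B}\,v_{B,A}^T$.
\item If $\mathcal A=(A_1,A_2)$ and $\mathcal B=(B_1,B_2)$ are far pairs, then
\[
(M_2)_{A_\alpha B_\beta}=W_{\alpha\beta}\,v_{A_\alpha,\mathcal B}\,v_{B_\beta,\mathcal A}^T,\qquad\text{where } W=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
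\]
\item Let $T_i$ be the matrix of Lemma \ref{LemBand}(ii) with $h=u_i$, $L=c_i/2$, and $d=d_i$. View it as an array of $d_i\times d_i$ blocks indexed by the cells of class $i$. For cells $A,B$ of this class, set $(M_3)_{AB}=f_1f_1^T\otimes(T_i)_{AB}$. This is a sign matrix when $A$ and $B$ belong to near pairs, and is zero otherwise.
\end{enumerate}
Each block of $M$ is filled by exactly one of these rules, and each rule is symmetric. So $M$ is a symmetric sign matrix. Its diagonal blocks are $-v_{A,A}v_{A,A}^T$, so its diagonal entries are $-1$. Every row of every block is orthogonal to $\one$, so the row sums of $M$ are $0$.

\medskip\noindent\textbf{Step 4: Rows in different cells.}
In each cell, the three rules use mutually orthogonal subspaces. Hence $M_jM_k=0$ for $j\ne k$, and $M^2=M_1^2+M_2^2+M_3^2$. We show that each of these squares is block diagonal.

First,
\[
(M_1^2)_{AC}=\sum_Bv_{A,B}\,(v_{B,A}^Tv_{B,C})\,v_{C,B}^T,
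\]
where $B$ runs over the cells linked to both $A$ and $C$. This vanishes if $A\ne C$, and
\begin{equation}\label{EqM1}
(M_1^2)_{AA}=\sum_{B\text{ linked to }A}|B|\;v_{A,B}v_{A,B}^T .
\end{equation}

Next, let $A=A_\alpha$ belong to the pair $\mathcal A$ and $C=C_\gamma$ to the pair $\mathcal C$. A pair $\mathcal B$ far from both contributes
\[
\sum_{\beta=1}^2W_{\alpha\beta}W_{\beta\gamma}\;v_{A,\mathcal B}\,(v_{B_\beta,\mathcal A}^Tv_{B_\beta,\mathcal C})\,v_{C,\mathcal B}^T
\]
to $(M_2^2)_{AC}$. The inner product in parentheses is $0$ if $\mathcal A\ne\mathcal C$. If $\mathcal A=\mathcal C$, it equals the common size $t_{\mathcal B}$ of $B_1$ and $B_2$. Since $W^2=2I$, we get $(M_2^2)_{AC}=0$ for $A\ne C$, and
\begin{equation}\label{EqM2}
(M_2^2)_{AA}=\sum_{\mathcal B\text{ far from }\mathcal A}2t_{\mathcal B}\;v_{A,\mathcal B}v_{A,\mathcal B}^T .
\end{equation}

Finally, $T_i^2=2c_id_iI$ and $(f_1f_1^T)^2=8f_1f_1^T$. So $M_3^2$ is block diagonal, and for a cell $A$ of class $i$,
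\begin{equation}\label{EqM3}
(M_3^2)_{AA}=16c_id_i\;f_1f_1^T\otimes I_{d_i} .
\end{equation}

\medskip\noindent\textbf{Step 5: Rows in the same cell.}
The block $(M^2)_{AA}$ depends only on the labeling in $A$, so we may choose the labelings one cell at a time.

Let $A$ be an ordinary cell of class $i$, and write $d,t,c$ for $d_i,t_i,c_i$. Every cell linked to $A$ has size $t$, except for $Z$. The vectors in \eqref{EqM1} satisfy $\sum vv^T=d\,J_8\otimes I_d-J_t$. Thus
\[
(M_1^2)_{AA}=td\,J_8\otimes I_d-tJ_t+(s-t)\,v_{A,Z}v_{A,Z}^T .
\]
The vectors in \eqref{EqM2} satisfy $\sum vv^T=d\,(8I_8-J_8-f_1f_1^T)\otimes I_d$. Their weights $2t_{\mathcal B}$ lie in an interval of length $64D$ and have mean $w=2t+O(D)$. By Lemma \ref{LemRandom}, we can label these vectors so that
\[
(M_2^2)_{AA}=wd\,(8I_8-J_8-f_1f_1^T)\otimes I_d+E,
\]
where every entry of $E$ is $O(D\sqrt{t\log t})=o(t)$. Adding \eqref{EqM3} gives
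\[
(M^2)_{AA}=d\,G\otimes I_d-tJ_t+(s-t)\,v_{A,Z}v_{A,Z}^T+E,
\]
with
\[
G=8wI_8+(t-w)J_8+(16c-w)f_1f_1^T .
\]
Each off-diagonal entry of $G$ is $t-16c$ or $t+16c-2w$. By \eqref{EqC}, we have $1.2t\le16c\le1.6t+16$, so both numbers are negative. By \eqref{EqRatio}, every off-diagonal entry of $(M^2)_{AA}$ is therefore at most
\[
-t+(s-t)+o(t)\le-0.15t+o(t)<0 .
\]

It remains to treat $Z$, where only \eqref{EqM1} contributes. Fix $v_{Z,Z}$, so that $\sum_{B\ne Z}v_{Z,B}v_{Z,B}^T=sI-J-v_{Z,Z}v_{Z,Z}^T$. The sizes of the ordinary cells lie in an interval of length $32D$. Let $\bar t$ be their mean. By Lemma \ref{LemRandom}, we can label the remaining vectors so that
\[
(M^2)_{ZZ}=\bar t\,(sI-J)+(s-\bar t)\,v_{Z,Z}v_{Z,Z}^T+E',
\]
where every entry of $E'$ is $o(\bar t)$. By \eqref{EqRatio}, we have $\bar t<s<1.85\,\bar t$. So each off-diagonal entry is at most $-0.15\,\bar t+o(\bar t)<0$.

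Hence $M$ is obtuse, and Theorem \ref{ThmObtuse} is proved. \qed

\subsection{Theorems \ref{ThmMain}, \ref{ThmExact}, and \ref{ThmBip}}

For large $n$, Theorem \ref{ThmObtuse} with $N=4n-4$ and Lemma \ref{LemGraph} give
\begin{equation}\label{EqLB}
R(B_{n-2},B_n)\ge4n-3\qquad\text{and}\qquad R(K_{2,n},K_{2,n})\ge4n-3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Since $B_{n-2}\subseteq B_{n-1}\subseteq B_n$, both lower bounds follow from \eqref{EqLB}. The upper bounds are \eqref{EqUB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}]
Combine \eqref{EqLB} with \eqref{EqDL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBip}]
It is known that $R(K_{2,n},K_{2,n})\le4n-2$ for $n\ge2$, with equality if and only if there is a strongly regular graph with parameters $(4n-3,2n-2,n-2,n-1)$; see Exoo, Harborth, and Mengersen \cite{EHM} and the survey \cite{Survey}. These are the parameters of a conference graph of order $4n-3$. If there is no such graph, then \eqref{EqLB} forces the value $4n-3$. The last assertion holds because the order of a conference graph is a sum of two squares.
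\end{proof}

\section{Discussion}\label{SecDisc}

For large $n$, Conjecture \ref{Conj} is now a question of deciding among the three values $4n-3$, $4n-2$, and $4n-1$. We have not been able to exclude either of the first two in general, and we obtain no new exact value of $R(B_{n-1},B_n)$.

Two observations show why our graphs stop at $4n-4$ vertices. First, there is no obtuse matrix of order $N\equiv2\pmod4$ with $N>2$. Two balanced sign vectors of such a length have inner product congruent to $2$ modulo $4$. The row sums of $M^2$ would then be at most $N-2(N-1)<0$, whereas $M^2\one=0$. Second, our graphs have almost no room in the complement. Rows in different cells are orthogonal, so every nonedge between two cells is already the spine of a $B_{n-1}$ in the complement. The constructions of \cite{CW} reach $4n-2$ vertices by controlling the square of the Seidel matrix itself, whose diagonal is zero. It would be interesting to combine that control with cells of varying size.

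We have not computed the threshold in Theorem \ref{ThmObtuse}, and the one implicit in the proof is very large. We ask whether obtuse matrices exist in every order divisible by four. If so, Theorem \ref{ThmExact} would hold for all $n\ge3$ other than $6$, which would answer the question of Dai and Lin in full.

\end{document}
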